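\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\dv}[1]{\partial^{[#1]}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Accessory parameters, curvatures and radii of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12H25, 14G22, 14F30}

\begin{abstract}
  In this paper we study Dwork's accessory parameter problem, for
  Fuchsian equations of any order on any $p$-adic hyperbolic curve
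  with good reduction. It asks which equations with prescribed
  exponents in $\Z_p$ have all their solutions convergent in the
  generic unit disc. We show that, over a sufficiently large complete
  field, such equations always exist and are Zariski dense among all
  equations with the given exponents. The radius of convergence of
  every other equation is the reciprocal of the extremal function of
  this set. The main step is to show that, if there are $d$ accessory
  parameters, the equations of radius at least $\rho<1$ are cut out by
  exactly $d$ explicit polynomial inequalities.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Dw81,Dw90}, Dwork proposed a $p$-adic counterpart of the
classical problem of accessory parameters. The Fuchsian differential
equations of given order, singular points and exponents form an affine
space, of dimension $d$ say. Each of its points $\lambda$ has a generic
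radius of convergence $R(\lambda)\le1$, and the problem is to describe
the set
\[
V=\{\lambda \mid R(\lambda)=1\}
\]
of \emph{solvable} equations. Picard--Fuchs equations are solvable for
almost all $p$. But for general singular points and exponents geometry
supplies no examples, and it is not clear whether $V$ is nonempty, or
whether it lies in a proper algebraic subset.

The first necessary condition for solvability is nilpotence of the
$p$-curvature, and this is well understood. It is expressed by $d$
congruences, which define a finite scheme of length $p^d$. Results of
this kind go back to Dwork \cite{Dw90} for the projective line and to
Mochizuki \cite{Mo} for order two in any genus; for higher order see
\cite{JP,BT}. However, nilpotence only says that
$R(\lambda)>p^{-1/(p-1)}$. As for $V$ itself, Mochizuki's canonical
liftings give solvable equations of order two on certain special
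curves. For equations of order two with four singular points and
unipotent local monodromy, Beukers \cite{Be} obtained infinitely many
points of $V$ from an eigenvalue problem, under a nondegeneracy
hypothesis modulo $p$.

In this paper we treat every order, every genus and every prime, with
no nondegeneracy hypothesis. The simplest interesting case is the
equation
\begin{equation}\label{eq:apery}
\bigl(x(x^2+11x-1)u'\bigr)'+(x+\lambda)u=0,\qquad p\ne5,
\end{equation}
which for $\lambda=3$ is satisfied by the generating series of
Ap\'ery's numbers for $\zeta(2)$. Here our results say that $V$ has
transfinite diameter $p^{-2/(p-1)}$, and that $-2\log R(\lambda)$ is
its Green function. In general we prove the formula
\[
\frac1{R(\lambda)}=\sup_{w\ge1}\ \sup_{\wt Q\le w}
\left(\frac{|Q(\lambda)|}{\sup_V|Q|}\right)^{1/w},
\]
where $Q$ runs over nonzero polynomials in the accessory parameters,
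graded by their natural weights. In particular $V$ is Zariski dense,
and it is uncountable whenever $d>0$. The right hand side is the
$p$-adic version of Siciak's extremal function \cite{Si}. (Over $\C$, a
comparable potential-theoretic role is played by the Lyapunov exponent
of a projective structure \cite{DD}.)

As is usual in Dwork's theory, the parameters range over a large
complete field. For a family defined over $\overline\Q_p$ we obtain
parameters in $\overline\Q_p$ with radius as close to $1$ as we like,
but we do not prove that $V$ always has a point with coordinates in
$\C_p$.

The proof uses the characteristic polynomial of $\partial^n/n!$, for $n$
a large power of $p$. When $R(\lambda)<1$ this operator is nearly linear,
and the reduction of its characteristic polynomial is independent of
the coordinate. The local ideas behind this are known: see the
Frobenius antecedents of Christol and Dwork \cite{CD}, Xiao's refined
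radii \cite{Xi}, and the curvatures of higher level in \cite{GLQ}. We
need a version which is uniform in $\lambda$, and we prove it directly.
The global step is to show that the coefficients of the reduction are
$n$-th powers of differentials belonging to a space of dimension
exactly $d$. Thus at every level there are only as many conditions as
parameters, just as for nilpotence modulo $p$.

\section{Summary of results}\label{sec:summary}

Let $p$ be a prime, $|p|=1/p$ and $\varpi=p^{-1/(p-1)}$. If $s(j)$ is
the sum of the digits of $j$ in base $p$, then $|j!|=\varpi^{j-s(j)}$.

Let $K$ be the ring of bounded sequences in $\overline\Q_p$, modulo
those tending to zero along a fixed nonprincipal ultrafilter. It is a
complete algebraically closed field with $|K^*|=\R_{>0}$
\cite[Ch.~III, \S2]{Ro}. Write $\fo$ for its valuation ring and $\kappa$
for its residue field. The usual diagonal argument for ultrapowers
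gives the following property.
\begin{itemize}
\item[(S)] Suppose given countably many conditions on $\lambda\in K^d$,
  each of the form $|f(\lambda)|\le c$ or $|f(\lambda)|\ge c$ with $f$
  a polynomial. If any finitely many of them have a common solution in
  a fixed bounded set, then they all have a common solution.
\end{itemize}

We choose the following data:
\begin{itemize}
\item a smooth projective curve $X/\fo$ with connected fibres of genus
  $g$, and a union $Z$ of disjoint sections (possibly empty), such that
  $\omega=\Omega^1_{X/\fo}(Z)$ has positive degree;
\item a line bundle $N$ on $X$ and an integer $r\ge1$;
\item a Fuchsian operator $L_0\colon N_K\to (N\otimes\omega^r)_K$ of
  order $r$, all of whose exponents lie in $\Z_p$.
\end{itemize}
Here \emph{Fuchsian} means locally of the form
$\delta^r+b_1\delta^{r-1}+\dots+b_r$, where $\delta$ generates
$\omega^{-1}$ and the $b_i$ are regular. The exponents at a point $z$ of
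$Z_K$ are the roots of $T^r+\sum b_i(z)T^{r-i}$, when $\delta=t\,d/dt$
for a local parameter $t$.

The Fuchsian operators with the same exponents differ from $L_0$ by a
logarithmic operator of order $<r$ which vanishes along $Z$. The sheaf
of these is filtered by order, with graded pieces $\omega^i(-Z)$ for
$1\le i\le r$, and $H^1(\omega^i(-Z))=0$ for $i\ge2$. The $\fo$-module
$H^0(X,\omega^i(-Z))$ is free, and its formation commutes with base
change. Let $\varphi_{ij}$, $1\le j\le d_i$, be a basis, and choose
operators $P_{ij}$ of order $r-i$, vanishing along $Z$, with symbols
$\varphi_{ij}$. The operators we wish to study are then
\[
L_\lambda=L_0+\sum_{i,j}\lambda_{ij}P_{ij},\qquad
\lambda\in K^d,\quad d=d_1+\dots+d_r.
\]
We give $\lambda_{ij}$ weight $i$, and write $\wt Q$ for the weighted
degree of a polynomial $Q\in K[\lambda]$.

Let $E$ be the completion of $K(X)$ for the Gauss norm attached to the
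special fibre. By a \emph{chart} we mean an affine open $U\subset X$
meeting $X_\kappa$, with a trivialisation of $N$ and an \'etale map
$t\colon U\to\mathbb{A}^1_\fo$, such that $Z\cap U$ is either empty or
the divisor $t=0$. Put $\partial=d/dt$ and $\dv j=\partial^j/j!$. These
operators preserve $\cO(U)$ and have norm at most $1$ on $E$. Define
$g_{ja}\in E$ by
\[
\partial^j\equiv\sum_{a=0}^{r-1}g_{ja}\,\partial^a \pmod{E[\partial]L_\lambda}.
\]

\begin{defn}
  The \emph{generic radius of convergence} of $L_\lambda$ is
  \[
  R(\lambda)=\min\Bigl(1,\ \liminf_{j\to\infty}\,
  \bigl(\max_a|g_{ja}/j!|\bigr)^{-1/j}\Bigr).
  \]
  It is positive and independent of the chart. We put
  $V(\rho)=\{\lambda\in K^d\mid R(\lambda)\ge\rho\}$ and $V=V(1)$.
\end{defn}

For an $r\times r$ matrix $B$ write $\det(T+B)=\sum_i c_i(B)T^{r-i}$.
Fix a chart $U$ disjoint from $Z$. For each $i$ choose points
$x_{ij}\in U(\fo)$, $1\le j\le d_i$, such that no nonzero section of
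$\omega^i(-Z)$ on $X_\kappa$ vanishes at all of their reductions.

\begin{defn}
  For $n$ a power of $p$, let $B_n=(g_{n+b,a}/n!)_{0\le a,b<r}$, and put
  \[
  H_{n,ij}(\lambda)=c_i(B_n)(x_{ij})\in K[\lambda].
  \]
\end{defn}

In \S\S\ref{sec:curv}--\ref{sec:poly} we will prove that these $d$
polynomials compute the radius exactly.

\begin{thm}\label{thm:poly}
  Let $0<\rho_0<1$. There exists $n_0$, depending only on $p$, $r$ and
  $\rho_0$, such that for every power $n\ge n_0$ of $p$ and every
  $\lambda\in K^d$,
  \[
  \max\Bigl(\frac1{\rho_0},\frac1{R(\lambda)}\Bigr)=
  \max\Bigl(\frac1{\rho_0},\ \max_{i,j}
  \bigl(\varpi^{-i}|H_{n,ij}(\lambda)|\bigr)^{1/in}\Bigr).
  \]
  Moreover $(H_{n,ij})\colon\mathbb{A}^d_K\to\mathbb{A}^d_K$ is finite
  and flat of degree $n^d$.
\end{thm}

Write $\|Q\|_S=\sup_{\lambda\in S}|Q(\lambda)|$. The main theorem and its
corollary are deduced from this in \S\ref{sec:solv}.

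\begin{thm}\label{thm:main}
  The set $V$ is nonempty and bounded. If $\wt Q\le w$, then for all
  $\lambda\in K^d$
  \begin{equation}\label{eq:BW}
    |Q(\lambda)|\le\|Q\|_V\,R(\lambda)^{-w}.
  \end{equation}
  For each $\lambda$, the number $R(\lambda)^{-1}$ is the least constant
  for which this inequality holds for all $Q$ and all
  $w\ge\max(1,\wt Q)$.
\end{thm}

\begin{cor}\label{cor:main}
  Suppose that $d>0$.

  (i) $V$ is not contained in any countable union of hypersurfaces. In
  particular it is uncountable and Zariski dense, and it contains points
  whose coordinates are algebraically independent over any given
  countable subfield of $K$.

  (ii) Suppose that $\wt Q=w>0$, and that the largest coefficient of the
  part of $Q$ of weight $w$ has absolute value $1$. Then
  $\|Q\|_V\ge\varpi^w$, and $\varpi$ cannot be replaced by a larger
  constant.
\end{cor}

\section{First examples}

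If $d=0$, Theorem \ref{thm:poly} says that $R=1$. For $r=2$ and three
points on the line, this is Dwork's theorem that a hypergeometric
equation with parameters in $\Z_p$ is solvable.

Next take $r=1$, $Z=\emptyset$ and $L_\lambda=d-\lambda$, where
$\lambda$ is a holomorphic differential. Every homomorphism from the
formal group of the Jacobian to $\widehat{\mathbb{G}}_m$ gives, by
logarithmic differentiation, a point of $V$. For $X$ defined over a
finite extension of $\Q_p$, these points form a $\Z_p$-module which spans
the space of differentials, by Tate's theorem \cite{Ta}. So
Corollary~\ref{cor:main} may be regarded as a nonabelian form of the
surjectivity of the Hodge--Tate map.

The same phenomenon occurs in order two. Let $p$ be odd and let $P$ be a
monic cubic over $\Z_p$ with distinct roots modulo $p$. The Lam\'e
equation
\[
Pu''+\tfrac12P'u'-\lambda u=0
\]
has solutions $\exp(\pm\sqrt\lambda\int dx/\sqrt P)$. It is solvable
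when $\sqrt\lambda\,dx/y$ comes from a character of the formal group of
$y^2=P(x)$. These values of $\sqrt\lambda$ form a $\Z_p$-module of rank
$1$ or $2$, according as the curve is ordinary or supersingular.

For \eqref{eq:apery} no such description by characters is available.
The exponents are $0,0$ at the three finite singular points and $1,1$ at
infinity, and $\lambda$ has weight $2$. Corollary \ref{cor:main}(ii) says
that a monic polynomial of degree $k$ has supremum at least
$p^{-2k/(p-1)}$ on $V$, and that the constant is sharp. The same holds
for every Heun equation with exponents in $\Z_p$ whose singular points
are distinct modulo $p$.

\section{Review of \cite{DR}}\label{sec:rev}

We use the effective bounds of Dwork and Robba \cite{DR} (see also
\cite[Ch.~IV, Theorem 3.1]{DGS}), applied on the generic disc of radius
$\rho$.

\begin{thm}[Dwork--Robba]
  If $0<\rho\le R(\lambda)$, then for $j\ge0$ and $0\le a<r$,
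  \[
  |g_{ja}/j!|\le(j+1)^{r-1}\rho^{a-j}.
  \]
\end{thm}

Let $M=E[\partial]/E[\partial]L_\lambda$. Intrinsically this is the space
of differential operators from $N$ to $\cO_X$ over $E$, modulo those
which factor through $L_\lambda$, so it does not depend on the chart. It
has a basis $e_a=\partial^a$, $0\le a<r$. For $\rho\le R(\lambda)$ give it
the norm
\[
\Bigl|\sum f_ae_a\Bigr|=\max_a|f_a|\rho^{-a}.
\]
A change of chart replaces $e_a$ by a unit multiple of itself plus an
integral combination of the $e_b$ with $b<a$. As $\rho\le1$, the norm is
independent of the chart. For the same reason the basis $(t\partial)^a$ is
orthogonal.

Since $\dv je_a=\frac{(j+a)!}{j!}\dv{j+a}e_0$, the theorem and Leibniz's
rule give
\begin{equation}\label{eq:DR}
  \|\dv j\|\le(j+r)^{r-1}\rho^{-j}
\end{equation}
for the operator norm on $M$. We also recall that the spectral radius of
$\partial$ on $M$ is $\varpi/R(\lambda)$ \cite[Ch.~6 and 9]{Ke}. For $n$ a
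power of $p$ put
\[
\sigma_n=\varpi\rho^{-n},\qquad\text{so that}\quad\sigma_{pn}=p\,\sigma_n^p.
\]
As $|n!|=\varpi^{n-1}$, the spectral radius of $\dv n$ is at most
$\sigma_n$, with equality if $\rho=R(\lambda)$.

Finally we note some linear algebra. Given any $E$-norm on $M$ and any
$\eta>1$, there is a basis whose supremum norm lies between the given
norm and $\eta$ times it \cite[Ch.~1]{Ke}. It follows that if $A$, $B$ are
$E$-linear maps of norm at most $\sigma$, then
\begin{equation}\label{eq:lin}
  |c_i(A)|\le\sigma^i,\qquad |c_i(A)-c_i(B)|\le\|A-B\|\,\sigma^{i-1}.
\end{equation}
The spectral radius of $A$ is $\max_{i\ge1}|c_i(A)|^{1/i}$. If $q$ is a
power of $p$, then by expressing the $c_i$ in terms of eigenvalues we see
that
\begin{equation}\label{eq:frob}
  |c_i(A^q)-c_i(A)^q|\le|p|\,\sigma^{iq}.
\end{equation}

\section{Curvatures of higher level}\label{sec:curv}

Fix $0<\rho_0<1$. Given $\lambda$, take $\rho=\min(R(\lambda),\rho_0)$ in
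the constructions of \S\ref{sec:rev}.

\begin{prop}\label{prop:curv}
  There exists $n_0=n_0(p,r,\rho_0)$ with the following property. Let
  $n\ge n_0$ be a power of $p$, let $\lambda\in K^d$, and fix $\alpha\in K$
  with $|\alpha|=\sigma_n$. Choose a chart and an orthogonal basis of $M$,
  and let $B$ be the $E$-linear map which agrees with $\dv n$ on this
  basis. Then $\sigma_n>1$, and:

  (i) $|c_i(B)|\le\sigma_n^i$ for $1\le i\le r$, with equality for some
  such $i$ if $R(\lambda)\le\rho_0$;

  (ii) the reduction $\bar c_i$ of $c_i(B)/\alpha^i$ is an $n$-th power in
  $\kappa(X_\kappa)$;

  (iii) the differential $\bar c_i\,(dt)^{in}$ is independent of the chart
  and of the basis.
\end{prop}

\begin{proof}
  We first work at the lowest level $m$ at which $\dv m$ is large, and
  then pass to $n$ by taking powers. The letter $C$ denotes constants
  depending only on $p$, $r$ and $\rho_0$.

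  \emph{Step 1: choice of $m$.} Let $m_0$ be a power of $p$ with
  $\varpi\rho_0^{-m_0}>p$. Choose $\theta,\eta>1$ with
  \[
  \theta^{pm_0+1}\le p,\qquad \eta^{2m_0+3r}<\theta.
  \]
  Let $m$ be the least power of $p$ with $\sigma_m>\theta$. Then
  $m\le m_0$. Write $\sigma=\sigma_m$ and $T=\dv m$. If $m>1$ then
  $\sigma\le p\theta^p$. Put $\beta=1$ if $m=1$, and
  $\beta=\max(1,\eta\sigma/p)$ otherwise. We claim that
  \begin{equation}\label{eq:gap}
    (\eta\beta)^m\eta^{3r}<\sigma.
  \end{equation}
  If $m=1$ or $\sigma\le p$, then $\beta\le\eta$ and the left hand side is
  less than $\theta$. Otherwise $\beta\le\eta\theta^p$, and it is less
  than $\theta^{pm+1}\le p<\sigma$.

  \emph{Step 2: a better norm.} For $j\ge0$ put $a=\lfloor j/m\rfloor$ and
  $w_j=(\eta\sigma)^a/|a!|$, and define
  \[
  |v|_1=\sup_j|\dv jv|/w_j.
  \]
  We have $\rho^{-j}\le\rho^{1-m}(\sigma/\varpi)^a$ and
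  $|a!|\le p(a+1)\varpi^a$. Also $\rho^{1-m}$ is $1$ if $m=1$, and is at
  most $p\theta^p/\varpi$ otherwise. By \eqref{eq:DR}, therefore,
  $\|\dv j\|/w_j\le C(a+1)^r\eta^{-a}$, and so
  \[
  |v|\le|v|_1\le C|v|.
  \]
  The $w_j$ are nondecreasing, so Leibniz's rule gives
  $|fv|_1\le|f||v|_1$ for $f\in E$. Applying this also to $f^{-1}$ shows
  that $|\cdot|_1$ is an $E$-norm.

  Now $\dv j\dv b=\binom{j+b}b\dv{j+b}$, and the valuation of the binomial
  coefficient is the number of carries in the addition of $j$ and $b$.
  For $b=m$ its absolute value is $|a+1|$. For $b<m$, either
  $w_{j+b}=w_j$, or else $\lfloor(j+b)/m\rfloor=a+1$ and the absolute value
  is at most $|p(a+1)|$. Hence
  \[
  \|T\|_1\le\eta\sigma,\qquad\|\dv b\|_1\le\beta\quad(0\le b<m).
  \]

  \emph{Step 3: $T$ is nearly linear.} Choose a basis $v_1,\dots,v_r$
  whose supremum norm satisfies $|v|_1\le|v|'\le\eta|v|_1$. Let $A$ be the
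  $E$-linear map which agrees with $T$ on it. By Leibniz's rule,
  \begin{equation}\label{eq:TA}
    \|A\|'\le\eta^2\sigma,\qquad\|T-A\|'\le\eta\beta.
  \end{equation}
  Let $\mu$ be the spectral radius of $A$, put $\mu'=\max(\mu,\sigma/\eta)$,
  and define
  \[
  |v|_2=\max_{0\le j<r}|A^jv|'/\mu'^j.
  \]
  Then $|v|'\le|v|_2\le\eta^{3(r-1)}|v|'$, and $\|A\|_2\le\mu'$ by the
  Cayley--Hamilton theorem. From \eqref{eq:gap} and \eqref{eq:TA} we get
  $\|T-A\|_2<\sigma/\eta\le\mu'$, whence
  \begin{equation}\label{eq:powers}
    \|T^j-A^j\|_2<\mu'^j\qquad(j\ge1).
  \end{equation}
  If $\mu\ge\sigma/\eta$, then $\|A^j\|_2=\mu^j$ for all $j$, so $T$ has
  spectral radius $\mu$. If $\mu<\sigma/\eta$, then $T$ has spectral radius
  at most $\sigma/\eta$. Comparing with \S\ref{sec:rev}, we conclude that
  $\mu'\le\sigma$ always, and that $\mu=\sigma$ if $R(\lambda)\le\rho_0$. In
  particular $\|T\|_2\le\sigma$.

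  \emph{Step 4: the characteristic polynomial of $A$.} We show that
  \begin{equation}\label{eq:horiz}
    |\dv bc_i(A)|<\sigma^i\qquad(0<b<m).
  \end{equation}
  Give $E[z]/(z^m)$ the submultiplicative norm
  $|\sum f_bz^b|=\max|f_b|(\eta\beta)^{-b}$. The operator
  $S=\sum_{b<m}z^b\dv b$ commutes with $T$, and is semilinear for the ring
  homomorphism $f\mapsto f^z=\sum_{b<m}z^b\dv bf$. Let $Y$ be its matrix in
  the basis $(v_a)$, and identify $A$ with its matrix. By Step 2, $|Y|\le1$.
  Since $Y\equiv1\pmod z$, also $|Y^{-1}|\le1$. Evaluating $ST=TS$ on the
  basis and using \eqref{eq:TA}, we find
  \[
  YA^z=AY+W,\qquad|W|\le\eta\beta.
  \]
  So $A^z$ differs from $Y^{-1}AY$ by a matrix of norm at most $\eta\beta$,
  and therefore
  \[
  |c_i(A)^z-c_i(A)|\le\eta\beta\,(\eta^2\sigma)^{i-1}.
  \]
  Taking the coefficient of $z^b$ and using \eqref{eq:gap} gives
  \eqref{eq:horiz}.

  Let $\alpha_0\in K$ have absolute value $\sigma$. Then the reduction of
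  $c_i(A)/\alpha_0^i$ is killed by the Hasse derivatives of orders
  $1,\dots,m-1$ with respect to the separating element $t$. It is
  therefore an $m$-th power in $\kappa(X_\kappa)$.

  \emph{Step 5: passage to level $n$.} Write $j=am+b$ with $0\le b<m$. Up to
  a $p$-adic unit, $\dv j=T^a\dv b/a!$. Since $\|T^a\|\le C\sigma^a$ by
  Step 3, and $s(j)\le s(a)+m_0$, the bound \eqref{eq:DR} improves to
  \[
  \|\dv j\|\le C\rho^{-j}\varpi^{s(j)}.
  \]
  If $j<n=p^k$ then $s(j)+s(n-1-j)=k(p-1)$, so either $s(j)\ge k/2$ or
  $n-j\ge k/2$. Hence
  \begin{equation}\label{eq:lower}
    \|\dv j\|\le\varepsilon_k\sigma_n\quad(j<n),\qquad
    \varepsilon_k=C\max(\varpi,\rho_0)^{k/2}.
  \end{equation}
  The basis defining $B$ is orthogonal, so Leibniz's rule gives
  $\|\dv n-B\|\le\varepsilon_k\sigma_n$. Choose $n_0\ge m_0$ so large that,
  for $n\ge n_0$, every operator of norm at most $\varepsilon_k\sigma_n$ has
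  norm less than $\sigma_n$ with respect to $|\cdot|_2$. The two norms are
  equivalent up to a factor $C$, so $n_0$ depends only on $p$, $r$ and
  $\rho_0$. Clearly $\sigma_n>1$.

  Put $q=n/m$ and $\gamma=(m!)^q/n!$. Then $\dv n=\gamma T^q$ and
  $|\gamma|\sigma^q=\sigma_n$. By \eqref{eq:powers},
  \[
  \|\gamma A^q\|_2\le\sigma_n,\qquad\|B-\gamma A^q\|_2<\sigma_n.
  \]
  From \eqref{eq:lin} and \eqref{eq:frob} it follows that
  \[
  |c_i(B)-\gamma^ic_i(A)^q|<\sigma_n^i.
  \]
  So (i) follows from Step 3, and (ii) from Step 4, as $\kappa$ is perfect.

  For (iii), let $t'$ and $B'$ come from a second chart and basis, and put
  $f=dt/dt'$, so that $|f|=1$. Each $\partial'^{[j]}$ is an integral
  combination of $\dv0,\dots,\dv j$, with leading coefficient $f^j$. By
  \eqref{eq:lower}, both $\partial'^{[n]}-B'$ and $\partial'^{[n]}-f^n\dv n$
  have norm at most $\varepsilon_k\sigma_n$. Thus
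  $\|B'-f^nB\|_2<\sigma_n$, and \eqref{eq:lin} gives
  $\bar c_i'=\bar f^{\,in}\bar c_i$.
\end{proof}

\section{Local expansions and the polynomials $H_{n,ij}$}\label{sec:local}

We keep the notation of Proposition \ref{prop:curv}. By parts (ii) and
(iii), for each $i$ there is a well-defined rational differential
\[
u_i=\bar c_i^{\,1/n}(dt)^i
\]
on $X_\kappa$.

\begin{prop}\label{prop:hol}
  $u_i\in H^0(X_\kappa,\omega^i(-Z))$.
\end{prop}

\begin{proof}
  The charts cover $X_\kappa$. On a chart $U$, an element of
  $\cO(U)\otimes_\fo K$ of Gauss norm at most $1$ belongs to $\cO(U)$,
  because $U$ is smooth over $\fo$ with irreducible special fibre.

  Suppose that $Z\cap U=\emptyset$, and use the basis $(e_a)$. The entries of
  $B$ lie in $\cO(U)\otimes K$, so $c_i(B)/\alpha^i\in\cO(U)$. Hence $u_i$ is
  regular on $U_\kappa$.

  Suppose now that $Z\cap U$ is the section $z$ given by $t=0$. Put
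  $\delta=t\partial$ and use the orthogonal basis $(\delta^a)$. As
  $L_\lambda$ is Fuchsian, $\delta$ preserves the $\cO(U)\otimes K$-module
  spanned by this basis. Modulo $t$ it acts linearly, and its eigenvalues
  are the exponents at $z$. Now
  \[
  t^n\dv n=\binom\delta n.
  \]
  So $t^nB$ has entries in $\cO(U)\otimes K$, and the eigenvalues of its
  value at $z$ are the numbers $\binom en$, for $e$ an exponent. These lie
  in $\Z_p$. It follows that $t^{in}c_i(B)/\alpha^i$ belongs to $\cO(U)$, and
  that its value at $z$ has absolute value at most $\sigma_n^{-i}<1$. Thus
  $t^i\bar c_i^{\,1/n}$ is regular on $U_\kappa$ and vanishes at $t=0$, as
  required.
\end{proof}

\begin{proof}[Proof of the formula in Theorem \ref{thm:poly}]
  On the chart fixed in \S\ref{sec:summary}, the matrix of $B$ in the basis
  $(e_a)$ is $B_n$. Therefore $H_{n,ij}(\lambda)/\alpha^i$ lies in $\fo$, and
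  its reduction is the $n$-th power of the value of $u_i/(dt)^i$ at the
  reduction of $x_{ij}$. In particular
  \[
  |H_{n,ij}(\lambda)|\le\varpi^i\rho^{-in}\qquad\text{for all $i,j$.}
  \]
  If $R(\lambda)\le\rho_0$, then some $u_i$ is nonzero. By Proposition
  \ref{prop:hol} and the choice of the points $x_{ij}$, equality then holds
  for some $j$. Since $\rho=\min(R(\lambda),\rho_0)$, this is the formula.
\end{proof}

We also need the leading terms of these polynomials.

\begin{lem}\label{lem:top}
  The polynomial $(n!)^iH_{n,ij}$ has weight $in$. Its part $F_{ij}$ of
  weight $in$ has coefficients in $\fo$, and the reductions of the $F_{ij}$
  have no common zero in $\kappa^d$ other than the origin. Consequently the
  $F_{ij}$ have no common zero in $K^d$ other than the origin.
\end{lem}

\begin{proof}
  On the fixed chart write $L_\lambda=\partial^r+\sum b_i\partial^{r-i}$.
  Then $b_i$ has weight at most $i$ in $\lambda$, and its part of weight $i$
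  is $\phi_i=\sum_j\lambda_{ij}\varphi_{ij}/(dt)^i$. We have the recursion
  \[
  g_{k+1,a}=\partial g_{ka}+g_{k,a-1}-g_{k,r-1}b_{r-a}.
  \]
  It shows that $\wt g_{ka}\le k-a$. It also shows that the part of weight
  $k-a$ is the coefficient of $\xi^a$ in the remainder of $\xi^k$ on
  division by $\xi^r+\sum\phi_i\xi^{r-i}$, since the term $\partial g_{ka}$
  has smaller weight.

  Hence $c_i(n!\,B_n)$ has weight at most $in$, and its part of weight $in$
  is $c_i(\Gamma^n)$, where $\Gamma$ is the companion matrix of this
  polynomial. So $F_{ij}$ has coefficients in $\fo$, and
  \[
  F_{ij}\equiv\pm\phi_i(x_{ij})^n\pmod p.
  \]
  By the choice of the $x_{ij}$, the $d$ linear forms $\phi_i(x_{ij})$ have
  linearly independent reductions. The last assertion follows on rescaling a
  common zero, according to the weights, so that it is integral with
  nonzero reduction.
\end{proof}

\section{Polynomial polyhedra}\label{sec:poly}

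The next lemma is the ultrametric form of the familiar computation of the
extremal function of a polynomial polyhedron.

\begin{lem}\label{lem:BW}
  Let $h_1,\dots,h_d\in K[\lambda]$ have weights $N_1,\dots,N_d>0$, and
  suppose that their parts of top weight vanish simultaneously only at the
  origin. Then $h=(h_1,\dots,h_d)$ is finite and flat, of degree
  $\prod_kN_k/\prod_{i,j}\wt\lambda_{ij}$. Put
  \[
  G(\lambda)=\max_k|h_k(\lambda)|^{1/N_k},\qquad
  S=\{\lambda\mid G(\lambda)\le c\}\quad(c>0).
  \]
  Then $S$ is nonempty and bounded, and if $\wt Q\le w$ then
  \[
  |Q(\lambda)|\le\|Q\|_S\,\max\bigl(1,G(\lambda)/c\bigr)^w.
  \]
\end{lem}

\begin{proof}
  The parts of top weight form a homogeneous system of parameters in
  $K[\lambda]$. So $K[\lambda]$ is free over the subring they generate, with
  a homogeneous basis $b_1,\dots,b_\nu$. Comparison of Hilbert series gives
  the stated value for $\nu$. By induction on the weight, the $b_a$ are also
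  a basis over $K[h]$, and every polynomial of weight at most $w$ has the
  form $\sum b_aP_a(h)$ with $\wt P_a\le w-\wt b_a$. Here the $k$-th variable
  of $P_a$ is given weight $N_k$.

  It follows that the characteristic polynomial of multiplication by $Q$ is
  \[
  T^\nu+\sum_{e=1}^\nu A_e(h)T^{\nu-e},\qquad\wt A_e\le ew.
  \]
  Its specialisation at $y\in K^d$ has as roots the values of $Q$ on the
  nonempty fibre $h^{-1}(y)$. Therefore
  \begin{equation}\label{eq:fibre}
    \max_{h(\lambda)=y}|Q(\lambda)|=\max_e|A_e(y)|^{1/e}.
  \end{equation}
  Taking for $Q$ the coordinates shows that $S$ is bounded. In general,
  \eqref{eq:fibre} gives $|A_e|\le\|Q\|_S^e$ on the polydisc
  $|y_k|\le c^{N_k}$. By Cauchy's inequalities each monomial of $A_e$ obeys
  the same bound. Hence
  \[
  |A_e(h(\lambda))|\le\|Q\|_S^e\max\bigl(1,G(\lambda)/c\bigr)^{ew}
  \]
  for every $\lambda$, and a second application of \eqref{eq:fibre} finishes
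  the proof.
\end{proof}

By Lemma \ref{lem:top} this applies to the polynomials $H_{n,ij}$. The
degree is $\prod_{i,j}(in/i)=n^d$, which completes the proof of Theorem
\ref{thm:poly}.

\section{The set of solvable equations}\label{sec:solv}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The case $d=0$ follows at once from Theorem \ref{thm:poly}, so assume
  $d>0$. Let $\rho_0<1$ and $n\ge n_0$. Choose $\pi\in K$ with
  $|\pi|=\varpi$, and apply Lemma \ref{lem:BW} to the polynomials
  $H_{n,ij}/\pi^i$, with $c=1/\rho_0$. By Theorem \ref{thm:poly} we have
  $S=V(\rho_0)$, and $G=1/R$ outside $S$. Thus $V(\rho_0)$ is nonempty and
  bounded, it is defined by finitely many polynomial inequalities, and
  \begin{equation}\label{eq:BWrho}
    |Q(\lambda)|\le\|Q\|_{V(\rho_0)}\max\bigl(1,\rho_0/R(\lambda)\bigr)^w.
  \end{equation}
  Take a sequence $\rho_\nu$ increasing to $1$. The numbers
  $\|Q\|_{V(\rho_\nu)}$ decrease to a limit $\ell$. Any finitely many of the
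  conditions
  \[
  \lambda\in V(\rho_\nu),\qquad|Q(\lambda)|\ge\ell-1/\nu\qquad(\nu\ge1)
  \]
  have a common solution in the bounded set $V(\rho_1)$. By (S) they all do.
  So $V$ is nonempty and $\|Q\|_V=\ell$, and \eqref{eq:BW} is the limit of
  \eqref{eq:BWrho}.

  It remains to see that the constant is the best possible. If
  $R(\lambda)=1$, take $Q=1$. Otherwise let $R(\lambda)<\rho_0<1$. By Theorem
  \ref{thm:poly} there is a polynomial $Q=H_{n,ij}$, of weight $w=in$, such
  that
  \[
  |Q(\lambda)|=\varpi^iR(\lambda)^{-w},\qquad\|Q\|_V\le\varpi^i\rho_0^{-w}.
  \]
  Hence the best constant is at least $\rho_0/R(\lambda)$. Now let $\rho_0$
  tend to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
  (i) Let $Q_1,Q_2,\dots$ be nonzero polynomials, of weights $w_\nu$, scaled
  so that $\|Q_\nu\|_V\le1$. As $K$ is uncountable, there is a point
  $\lambda_0\in K^d$ at which none of them vanishes. By \eqref{eq:BW},
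  \[
  \delta_\nu=|Q_\nu(\lambda_0)|\,R(\lambda_0)^{w_\nu}\in(0,1].
  \]
  Choose positive rational numbers $\epsilon_\nu$ with
  $\prod\delta_\nu^{\epsilon_\nu}\ge1/2$. Given $k$, apply \eqref{eq:BW} at
  $\lambda_0$ to $\prod_{\nu\le k}Q_\nu^{D\epsilon_\nu}$, where $D$ is a common
  denominator of $\epsilon_1,\dots,\epsilon_k$. We obtain $\lambda\in V$ with
  \[
  \prod_{\nu\le k}|Q_\nu(\lambda)|^{\epsilon_\nu}\ge1/3.
  \]
  Each factor is at most $1$, so $|Q_\nu(\lambda)|\ge3^{-1/\epsilon_\nu}$ for
  all $\nu\le k$. The set $V$ is bounded and is defined by countably many
  polynomial inequalities. By (S), some point of $V$ satisfies these lower
  bounds for every $\nu$.

  (ii) Choose $\lambda\in\fo^d$ at which the part of $Q$ of weight $w$ takes a
  unit value. Its reduction is nonzero, so $\max|F_{ij}(\lambda)|=1$ by Lemma
  \ref{lem:top}. Put $\lambda(z)=(z^i\lambda_{ij})$. For large $|z|$ we have
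  $|Q(\lambda(z))|=|z|^w$. Since $\varpi|n!|=\varpi^n$, Theorem \ref{thm:poly}
  gives $R(\lambda(z))=\varpi/|z|$ for large $|z|$. So \eqref{eq:BW} yields
  $\|Q\|_V\ge\varpi^w$.

  On the other hand $Q=(n!)^iH_{n,ij}$ satisfies the hypothesis with $w=in$,
  and $\|Q\|_V\le(\varpi/\rho_0)^w$ once $n\ge n_0$. As $\rho_0<1$ is
  arbitrary, the constant is sharp.
\end{proof}

\begin{rems}
  (i) If the family is defined over $\overline\Q_p$, the points $x_{ij}$ may be
  taken over $\overline\Q_p$ too. The equations $H_{n,ij}=0$ then have $n^d$
  solutions in $\overline\Q_p^{\,d}$, counted with multiplicity, and each of
  them has $R\ge\rho_0$ when $n\ge n_0$. The large field $K$ is needed for the
  passage to the limit. We do not know whether $V\subset\C_p^d$ in this case.

  (ii) If the family is defined over $\overline\Q$ and $d>0$, Corollary
  \ref{cor:main}(i) gives solvable equations with algebraically independent
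  accessory parameters, at every prime to which the theorem applies. So
  solvability at one prime never forces the accessory parameters to be
  algebraic. The global question, which algebraic parameters are solvable at
  almost all primes, is not addressed here.
\end{rems}

\end{document}
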